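\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\DD}{\mathbb D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\spn}[1]{\langle #1\rangle}

\begin{document}

\title[The generating rank of non-embeddable Grassmannians]{The generating rank of non-embeddable unitary and projective Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a unitary dual polar space of large rank $n$ and positive defect, such as $DH(2n,q^2)$, has generating rank at most $(2-\varepsilon)^n$, where $\varepsilon>0$ is absolute. This disproves the conjecture of Cardinali, Giuzzi and Pasini that the rank is $2^n$, the size of an apartment. We show that $2^n$ is the correct value for quadrics of any positive defect in characteristic not $2$. We also prove that over a non-commutative division ring the projective line-Grassmannian in dimension $N$, and its unitary analogue of defect $0$ in characteristic not $2$, have generating rank $N^{1+o(1)}$ instead of $\binom N2$.
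\end{abstract}

\maketitle

\noindent Keywords: generating rank, dual polar space, Hermitian form, Grassmannian, skew field, Hales--Jewett theorem.

\noindent AMS subject classification: Primary 51A50; Secondary 51E24, 05D10.

\section{Introduction}

The generating rank $\gr(\Gamma)$ of a point-line geometry $\Gamma$ is the least number of points from which all of $\Gamma$ is obtained by repeatedly drawing lines. It is usually computed by finding a generating set whose size equals the dimension of a projective embedding. Without an embedding, this method gives no lower bound. Many non-embeddable shadow spaces of buildings are generated by an apartment (see Blok and Brouwer~\cite{BB} and Cooperstein and Shult~\cite{CS97,CS01}), and one might expect that no smaller set will do.

Blok and Cooperstein~\cite{BC} determined the generating rank of all Grassmannians of a Hermitian form of Witt index $n$ in dimension $2n$, over a field other than $\mathbb F_4$. Cardinali, Giuzzi and Pasini~\cite{CGP} extended this to the $k$-Grassmannians with $k<n$ in dimension $2n+d$. The case that remains is $k=n$ with defect $d>0$. It includes the finite dual polar spaces $DH(2n,q^2)$ of the groups $\mathrm{SU}_{2n+1}(q)$, and it is not embeddable. The upper bound $2^n$ was proved in~\cite{CS01} for finite fields and in~\cite{CGP} for all fields, and equality is conjectured in~\cite[\S1.2.2]{CGP}.

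In this paper we show that equality fails, by an exponential factor, for every field and every positive defect.

\begin{theorem}\label{thm:unitary}
There is an absolute constant $n_0$ with the following property. Let $\Delta$ be the dual polar space of a non-degenerate trace-valued Hermitian form of Witt index $n$ and positive defect, over a division ring with a non-trivial involution. Then
\[
\gr(\Delta)\le \bigl(1-2^{-n_0}\bigr)^{\lfloor n/n_0\rfloor}\,2^n .
\]
In particular, there is an absolute $\varepsilon>0$ such that $\gr(DH(2n,q^2))\le(2-\varepsilon)^n$ for all $q$ and all large $n$.
\end{theorem}

For quadrics the value $2^n$ is known when $d=1,2$. The case $d>2$, again non-embeddable, is left open in~\cite{CGP}. Here the answer is the expected one.

\begin{theorem}\label{thm:quadric}
The dual polar space of a non-degenerate quadratic form of Witt index $n$ and any positive defect, over a field of characteristic not $2$, has generating rank $2^n$.
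\end{theorem}

In characteristic not $2$, every polar space of positive defect defined by a reflexive sesquilinear form is covered by one of these theorems~\cite[\S8.1]{Tits}. So for $n\ge n_0$, an apartment is a smallest generating set of its dual if and only if the polar space is a quadric.

Grassmannians also fail to be embeddable when the scalars do not commute. In that case even the order of magnitude changes.

\begin{theorem}\label{thm:skew}
Let $\DD$ be a non-commutative division ring. With absolute implied constants, the following hold.
\begin{itemize}
\item[(a)] The Grassmannian of $2$-spaces of $\DD^N$, $N\ge4$, has generating rank between $N/2$ and $N\cdot2^{O(\sqrt{\log N})}$.
\item[(b)] If $\operatorname{char}\DD\ne2$, the Grassmannian of totally isotropic $2$-spaces of a non-degenerate Hermitian form of Witt index $n\ge3$ on $\DD^{2n}$ has generating rank between $n$ and $n\cdot2^{O(\sqrt{\log n})}$.
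\item[(c)] The Grassmannian of $k$-spaces of $\DD^N$ has generating rank at most $(N/k)^{(1+o(1))\lceil k/2\rceil}$ as $N/k\to\infty$, uniformly in $k\ge2$.
\end{itemize}
\end{theorem}

Over a field the three ranks are $\binom N2$, $\binom{2n}2$ (by~\cite{BC}, excluding $\mathbb F_4$) and $\binom Nk$. Parts (a) and (b) determine the exponent of growth exactly. We do not know whether (c) is sharp for $k\ge3$. Nor do we determine the exact rank in Theorem~\ref{thm:unitary}, and our $n_0$, which comes from the Hales--Jewett theorem, is very large.

In Section~\ref{sec:prelim} we introduce the geometries and a rule for computing spans in a dual polar space. Section~\ref{sec:clifford} proves Theorem~\ref{thm:quadric}, using a Clifford algebra in place of an embedding. Section~\ref{sec:ext} contains the two tools for Theorem~\ref{thm:unitary}. The first recovers two missing points of an apartment from one point and four auxiliary points. The second shows that a single point can first supply those auxiliary points and afterwards be used again elsewhere. In Section~\ref{sec:gen} we combine these tools into an induction that saves one point. Section~\ref{sec:skew} proves Theorem~\ref{thm:skew}.

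\section{Preliminaries}\label{sec:prelim}

A \emph{subspace} of a point-line geometry is a set of points containing every line that it meets twice. A set \emph{generates} the geometry if it lies in no proper subspace.

\subsection*{Dual polar spaces}
Let $\DD$ be a division ring with an involution $\alpha\mapsto\bar\alpha$. Vector spaces are left vector spaces. Let $h$ be a non-degenerate Hermitian form on $V$, so that $h(\alpha x,\beta y)=\alpha h(x,y)\bar\beta$ and $h(y,x)=\overline{h(x,y)}$. We assume that $h$ is \emph{trace-valued}: each $h(x,x)$ has the form $\tau+\bar\tau$. In the \emph{unitary case} the involution is not the identity. In the \emph{orthogonal case} it is the identity and $\operatorname{char}\DD\ne2$.

If $h$ has Witt index $n$, then
\[
V=\spn{e_1,f_1}\perp\dots\perp\spn{e_n,f_n}\perp V_0,
\]
where the $e_i$ and $f_i$ are isotropic, $h(e_i,f_i)=1$, and $V_0$ is anisotropic. The \emph{defect} is $d=\dim V_0$, which may be infinite. Until the end of Section~\ref{sec:gen} we assume $d>0$.

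The points of the dual polar space $\Delta$ are the totally isotropic (t.i.) $n$-spaces. A line consists of all points containing a given t.i.\ $(n-1)$-space. The points containing a t.i.\ subspace $a$ form the \emph{residue} of $a$. This is the dual polar space of $a^\perp/a$, which again has defect $d$. The \emph{apartment} $\Sigma$ consists of the $2^n$ points
\[
C_I=\spn{e_i\ (i\in I),\ f_i\ (i\notin I)},\qquad I\subseteq\{1,\dots,n\}.
\]

\subsection*{Full subspaces}
Fix a subspace $\cS$ of $\Delta$. As in~\cite{BP}, a t.i.\ subspace is called \emph{full} if its residue lies in $\cS$. A t.i.\ subspace containing a full one is full.

The next lemma underlies the bound $2^n$ of~\cite{CS01,CGP}. We include a proof because we need it over division rings.

\begin{lemma}\label{lem:two}
If $\spn p$ and $\spn{p'}$ are full and $h(p,p')\ne0$, then $\cS=\Delta$.
\end{lemma}

\begin{proof}
Put $W=\spn{p,p'}^\perp$. Every t.i.\ $(n-1)$-space $B\le W$ is full, since its line contains the points $B+\spn p$ and $B+\spn{p'}$ of $\cS$. So it suffices to treat a point $X$ with $\dim(X\cap W)=n-2$. Passing to the residue of $X\cap W$, we may assume that $n=2$ and $X\cap W=0$. Then every isotropic $1$-space of $W$ is full.

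If $s\in W$ is isotropic, $h(s,w)=1$ and $h(w,w)=\tau+\bar\tau$, then $w-\tau s$ is isotropic. Hence $W$ is spanned by isotropic vectors. Let $\pi\colon V\to W$ be the orthogonal projection. As $\dim W\ge3$, there is an isotropic $s\in W\setminus\pi(X)$. Choose $0\ne y\in X\cap s^\perp$. Since $s\notin\spn{\pi(y)}$, some $w\in W\cap y^\perp$ has $h(s,w)=1$. So there is an isotropic $s'\in W\cap y^\perp$ with $h(s,s')=1$. Now $\spn{y,s}$ and $\spn{y,s'}$ are distinct points of $\cS$ on the line given by $\spn y$, and this line contains $X$.
\end{proof}

\begin{corollary}\label{cor:apt}
The apartment $\Sigma$ generates $\Delta$.
\end{corollary}

\begin{proof}
If $\Sigma\subseteq\cS$, then $\spn{e_n}$ and $\spn{f_n}$ are full by induction on $n$.
\end{proof}

The following rule is an analogue of resolution in propositional logic.

\begin{lemma}\label{lem:res}
Let $a$ and $b$ be full.
\begin{itemize}
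\item[(a)] If $a\cap b^\perp$ has codimension $1$ in $a$, then $(a\cap b^\perp)+(b\cap a^\perp)$ is full.
\item[(b)] If $a$ contains a hyperplane of $b$, then $a\cap b^\perp$ is full.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The space $c=(a\cap b^\perp)+(b\cap a^\perp)$ is t.i. Choose $p\in a\setminus b^\perp$ and $p'\in b\setminus a^\perp$. Then $p,p'\in c^\perp$ and $h(p,p')\ne0$. Moreover $c+\spn p\supseteq a$ and $c+\spn{p'}\supseteq b$. Apply Lemma~\ref{lem:two} in the residue of $c$.

(b) Either $a\le b^\perp$, or (a) applies with $b\cap a^\perp\le a\cap b^\perp$.
\end{proof}

We refer to (b) as \emph{cutting $a$ by $b$}.

\section{Clifford algebras}\label{sec:clifford}

The lower bound for quadrics is the dimension count for the spin embedding, carried out with ideals instead of $1$-spaces.

\begin{proof}[Proof of Theorem~\ref{thm:quadric}]
The upper bound is Corollary~\ref{cor:apt}. Let $\Cl(V)$ be the Clifford algebra, in which $xy+yx=2h(x,y)$. For a t.i.\ subspace $a$ with basis $a_1,\dots,a_r$, put $\omega_a=a_1\cdots a_r$. This is well defined up to a scalar. If $\dim a<n$, choose isotropic $x,y\in a^\perp$ with $h(x,y)\ne0$. For any such pair,
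\begin{equation}\label{eq:cl}
2h(x,y)\,\omega_a=(\omega_ax)y+(\omega_ay)x .
\end{equation}

Let $X_1,\dots,X_m$ generate $\Delta$, and let $R$ be the right ideal generated by the $\omega_{X_i}$. By~\eqref{eq:cl} with $\dim a=n-1$, the set $\{X\in\Delta:\omega_X\in R\}$ is a subspace, so it equals $\Delta$. Downward induction on $\dim a$ in~\eqref{eq:cl} now gives $1\in R$.

Put $V'=X_1+\dots+X_m$ and $N=\dim V'$. The algebra $\Cl(V)$ is a free left $\Cl(V')$-module with a basis containing $1$. Hence $\Cl(V')=\sum_i\omega_{X_i}\Cl(V')$. Extending a basis of $X_i$ to one of $V'$ shows that the $i$-th summand has dimension $2^{N-n}$. Thus $2^N\le m\,2^{N-n}$.
\end{proof}

\section{Two extension results}\label{sec:ext}

In this section and the next we are in the unitary case. We fix $\mu\in\DD$ with $\mu\ne\bar\mu$.

Let $C=C_I\in\Sigma$, and let $U$ be a subspace of the opposite point $C_{\{1,\dots,n\}\setminus I}$. Then
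\[
C^U=U+(C\cap U^\perp)
\]
is a point of $\Delta$. We say that $U$ is \emph{marked at $C$} if $C^U\in\cS$. In particular, $0$ is marked at $C$ if and only if $C\in\cS$. A vector is called marked if its span is.

A pair $(E,F)$ in $\Sigma$ with $\dim E/(E\cap F)\ge3$ is a \emph{gap} if all other members of $\Sigma$ containing $E\cap F$ belong to $\cS$. When dealing with a gap we work in the residue of $E\cap F$. After interchanging some $e_i$ with $f_i$, we may then write
\[
E=\spn{e_i:i\in\Lambda},\qquad F=\spn{f_i:i\in\Lambda},\qquad V=E\oplus F\oplus V_0 .
\]
Being marked at $F$ or at $E$ has the same meaning in this residue as in the original space. Each $e_i$ is marked at $F$, and each $f_i$ is marked at $E$. By Corollary~\ref{cor:apt}, $\spn{e_i,f_j}$ is full whenever $i\ne j$.

Choose two \emph{spare indices} $s,t\in\Lambda$ and put
\[
V'=\spn{e_s,f_s,e_t,f_t}^\perp,\qquad E'=E\cap V',\qquad F'=F\cap V',\qquad v=e_s+f_t .
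\]
A t.i.\ subspace $a\le V'$ is \emph{good} if $a+\spn v$ is full. Full subspaces of $V'$ are good, and so is any t.i.\ subspace of $V'$ containing a good one. Lemma~\ref{lem:res} holds with ``good'' in place of ``full''. For a maximal t.i.\ subspace $Y$ of $V'$, we define the point
\[
\widehat Y=Y+\spn{e_s+f_t,\ e_t-f_s}.
\]

\begin{lemma}\label{lem:gap}
Let $(E,F)$ be a gap. Let $U\le E'$ be marked at $F$, and let $\Phi\le F'$ be marked at $E$.
\begin{itemize}
\item[(a)] If $f_j\perp U$, then $U+\spn{f_j}$ is full. If $e_j\perp\Phi$, then $\Phi+\spn{e_j}$ is full. Every subspace of $E'$ containing $U$ is marked at $F$.
\item[(b)] If $U\perp\Phi$, then $U+\Phi$ is full.
\item[(c)] If $\widehat Y\in\cS$, then $Y$ is good.
\item[(d)] If a good subspace $a$ contains $U$ or $\Phi$, then $a\cap E$ is marked at $F$ and $a\cap F$ is marked at $E$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Choose $I\subseteq\Lambda\setminus\{j\}$ such that the $e_i$, $i\in I$, form a basis of $E\cap f_j^\perp$ modulo $U$. The points $F^{U'}$ with $U'=U+\spn{e_i:i\in I'}$ and $I'\subseteq I$ form an apartment in the residue of $U+\spn{f_j}$. For $I'=\emptyset$ the point lies in $\cS$ by hypothesis. Otherwise it contains a full subspace $\spn{e_i,f_j}$. So $U+\spn{f_j}$ is full by Corollary~\ref{cor:apt}. The second claim is symmetric. For the third, note that $F^{U'}\supseteq U+\spn{f_s}$ whenever $U\le U'\le E'$.

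(b) Apply Lemma~\ref{lem:res}(a) to $U+\spn{f_s}$ and $\Phi+\spn{e_s}$.

(c) Cut $\widehat Y$ by $\spn{e_s,f_t}$.

(d) If $\Phi\le a$, cut $a+\spn v$ by $\Phi+\spn{e_t}$. If $U\le a$, cut it by $U+\spn{f_s}$. In both cases we find that $a$ is full. Now cut $a+\spn{f_s}$ successively by all $\spn{e_i,f_s}$ with $i\ne s$. An isotropic vector perpendicular to $E$ lies in $E$, so the result is the full subspace $(a\cap E)+\spn{f_s}$. It is contained in $F^{a\cap E}$, so $a\cap E$ is marked at $F$. The argument for $a\cap F$ is symmetric.
\end{proof}

Put $P=\spn{f_1,f_2,f_3,f_4}$, and define four vectors of $P$ by
\begin{align*}
\varphi_1&=f_3-\mu f_2, & \varphi_2&=f_1-\bar\mu f_4,\\
\varphi_3&=f_1+f_3-\bar\mu f_4, & \varphi_4&=f_1+f_3-\bar\mu f_2 .
\end{align*}
The first extension result closes a gap with a single point, once these vectors are marked.

\begin{proposition}\label{prop:close}
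Let $(E,F)$ be a gap with $\Lambda=\{1,2,3,4,s,t\}$, and let $Y$ be spanned by
\[
v_1=e_1+f_2,\qquad v_2=e_2-f_1,\qquad v_3=e_3+f_4,\qquad v_4=e_4-f_3 .
\]
If $\widehat Y\in\cS$ and $\varphi_1,\dots,\varphi_4$ are marked at $E$, then $E,F\in\cS$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:gap}(c), $Y$ is good. Cut it by one of $\spn{e_1,f_2}$, $\spn{e_2,f_1}$ and then by one of $\spn{e_3,f_4}$, $\spn{e_4,f_3}$. This shows that
\[
\spn{v_i,v_j}\text{ is good for }i\in\{1,2\},\ j\in\{3,4\}.
\]

\emph{Step 1: $y=\mu e_1+e_4$ is marked at $F$.}
The space $\spn{v_1,v_4,y}$ is t.i., hence good. It contains $\varphi_1=y-\mu v_1-v_4$ and meets $E$ in $\spn y$. Apply Lemma~\ref{lem:gap}(d).

\emph{Step 2: $z=e_2+y$ is marked at $F$.}
We have $h(e_2,\varphi_2)=h(y,f_3)=h(e_2,f_3)=0$ and $h(y,\varphi_2)=\mu-\mu=0$. It follows that
\[
a=\spn{v_1,\ v_3,\ e_2-\varphi_2,\ y-f_3}
\]
is t.i. It is good because it contains $\spn{v_1,v_3}$. By Lemma~\ref{lem:gap}(b), $\spn{e_2,\varphi_2}$ and $\spn{y,f_3}$ are full. Cutting $a$ by the first removes $v_1$, and cutting by the second then removes $v_3$. So $\spn{e_2-\varphi_2,\,y-f_3}$ is good, and so is the t.i.\ space $\spn{e_2-\varphi_2,\,y-f_3,\,z}$. The latter contains $\varphi_2+f_3=\varphi_3$ and meets $E$ in $\spn z$. Apply Lemma~\ref{lem:gap}(d).

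\emph{Step 3: $\spn{v_4}$ is good.}
As $h(z,\varphi_4)=\mu-\mu=0$, the space $\spn{z,\varphi_4}$ is full by Lemma~\ref{lem:gap}(b). It is perpendicular to $v_4$, while $h(z,v_2)=-\mu$ and $h(\varphi_4,v_2)=-\bar\mu$. Applying Lemma~\ref{lem:res}(a) to $\spn{v_2,v_4}$ and $\spn{z,\varphi_4}$, we find that $\spn{u,v_4}$ is good, where $u=z-\mu\bar\mu^{-1}\varphi_4$. Now
\begin{equation}\label{eq:key}
h(u,v_1)=1-\mu\bar\mu^{-1}\ne0 .
\end{equation}
So Lemma~\ref{lem:res}(a), applied to $\spn{u,v_4}$ and $\spn{v_1,v_4}$, shows that $\spn{v_4}$ is good.

Finally, the good space $\spn{v_4,f_2}$ contains the marked vector $f_2$ and meets $E$ trivially. By Lemma~\ref{lem:gap}(d), $0$ is marked at $F$, that is, $F\in\cS$. In the same way $\spn{v_4,e_1}$ gives $E\in\cS$.
\end{proof}

Inequality~\eqref{eq:key} is the step that has no counterpart for quadrics.

The second extension result provides a point that can be used twice. It first carries marks from $F$ to $E$. Once $E$ has been obtained, it yields a new mark at $F$.

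\begin{proposition}\label{prop:twice}
Let $(E,F)$ be a gap with $1,2,3,4\in\Lambda\setminus\{s,t\}$, and put $E''=E'\cap P^\perp$. Let $U\le E''$, and let $\theta\colon P\to E''$ be an injective linear map with $\theta(P)\cap U=0$. There is a point $X\le E\oplus F$, whose construction does not depend on $\cS$, such that the following hold whenever $X\in\cS$.
\begin{itemize}
\item[(a)] Let $0\ne\varphi\in P$. If $U+\spn{\theta(\psi)}$ is marked at $F$ for each $\psi\in\{f_1,f_2,f_3,f_4,\varphi\}$, then $\varphi$ is marked at $E$.
\item[(b)] If $E\in\cS$, then $U$ is marked at $F$.
\end{itemize}
\end{proposition}

\begin{proof}
Put $x_i=\theta(f_i)$ for $1\le i\le4$. Extend a basis of $U$ by $x_1,\dots,x_4$ and further vectors $y_k$ to a basis of $E''$. Adding $e_1,\dots,e_4$ gives a basis of $E'$. Let $x_i^*$ and $y_k^*$ be the corresponding vectors in the dual basis of $F'$. The vector dual to $e_i$ is $f_i$. With $\delta=\mu-\bar\mu$, put
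\[
Y=U+\spn{x_i+f_i,\ \ e_i-x_i^*,\ \ y_k+\delta y_k^*\ :\ 1\le i\le4,\ \text{all }k}.
\]
Since $\delta+\bar\delta=0$ and $\delta\ne0$, this is a maximal t.i.\ subspace of $V'$ with $Y\cap F=0$ and $Y\cap E=U$. Let $X=\widehat Y$.

(a) The space $Y$ is good. By Lemma~\ref{lem:gap}(b), each $U+\spn{x_i,f_i}$ is full, and $Y$ contains its hyperplane $U+\spn{x_i+f_i}$. Cutting $Y$ successively by these four spaces gives the good space
\[
a=Y\cap\theta(P)^\perp\cap P^\perp .
\]
It contains $U$ and every $x_i+f_i$, and therefore $\theta(\varphi)+\varphi$. The space $a'=a+\spn{\theta(\varphi)}$ is t.i., hence good, and it contains the marked space $U+\spn{\theta(\varphi)}$. Since $a\cap F=0$ and $\varphi\in a'$, we have $a'\cap F=\spn\varphi$. Apply Lemma~\ref{lem:gap}(d).

(b) If $E\in\cS$, then every $\spn{e_i}$ with $i\in\Lambda$ is full, by Corollary~\ref{cor:apt}. Cutting $X$ by all of them shows that $X\cap E=U$ is full. So $F^U\in\cS$.
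\end{proof}

\section{Generating sets}\label{sec:gen}

The two propositions together trade two points of $\Sigma$ for two other points, and produce a mark at a third point of $\Sigma$ at no cost. This requires certain larger subspaces to be marked already. We use a colouring argument to make the resulting recursion terminate.

There is a linear map $\lambda\colon P\to\DD$ that is non-zero on each of $f_1,\dots,f_4,\varphi_1,\dots,\varphi_4$. Indeed, put $\lambda(f_1)=\lambda(f_3)=1$. Each of $\lambda(f_2)$ and $\lambda(f_4)$ then has to avoid at most three values, and $|\DD|\ge4$. Let $\cA$ consist of the multiples of these eight vectors on which $\lambda$ takes the value $1$. Thus $|\cA|=8$.

A \emph{combinatorial line} in $\cA^m$ is a set of words $\{w(\varphi):\varphi\in\cA\}$ with the following property. There is a non-empty set of \emph{active} positions in which $w(\varphi)$ has the letter $\varphi$, and the remaining letters do not depend on $\varphi$. The Hales--Jewett theorem~\cite{HJ} gives an absolute constant $m$ such that every $2$-colouring of $\cA^m$ has a monochromatic combinatorial line.

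Put $M=8^m$. Let $\mathcal T$ be the set of all sequences of distinct words of $\cA^m$, including the empty sequence. Define
\[
n_0=8+4m+M+|\mathcal T| .
\]

\begin{proposition}\label{prop:save}
If $n=n_0$, then $\Delta$ is generated by at most $2^n-1$ points, all contained in $\spn{e_i,f_i:1\le i\le n}$.
\end{proposition}

\begin{proof}
Divide the $n_0$ indices into the set $J=\{1,2,3,4\}$, four indices $s,t,s',t'$, a set $\Omega_0$ of size $4m$, a set $\Omega_1$ of size $M$, and one index $l_\sigma$ for each $\sigma\in\mathcal T$. Put $\Omega=\Omega_0\cup\Omega_1$. Identify $W=\spn{e_i:i\in\Omega_0}$ with $P^m$, so that words are vectors of $W$. Write $p_1,\dots,p_M$ for the $e_i$ with $i\in\Omega_1$.

\emph{The subspaces $U_\sigma$ and the maps $\theta_\sigma$.}
For $\sigma=(w_1,\dots,w_j)\in\mathcal T$, put
\[
U_\sigma=\spn{p_1-w_1,\dots,p_j-w_j}.
\]
Colour each word according to whether it occurs in $\sigma$, and choose a monochromatic combinatorial line $\{w(\varphi):\varphi\in\cA\}$. The map $\varphi\mapsto w(\varphi)$ extends to an injective linear map $w\colon P\to W$. To see this, put $\varphi$ in each active position, and put $\lambda(\varphi)$ times the fixed letter in each other position. There are two cases.
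\begin{itemize}
\item[(i)] All words of the line occur in $\sigma$. We put $\theta_\sigma=w$. For $\varphi\in\cA$, the space $U_\sigma+\spn{\theta_\sigma(\varphi)}$ then contains one of the $p_i$.
\item[(ii)] No word of the line occurs in $\sigma$, so that $j<M$. We put $\theta_\sigma(\varphi)=\lambda(\varphi)p_{j+1}-w(\varphi)$. For $\varphi\in\cA$ we then have $U_\sigma+\spn{\theta_\sigma(\varphi)}=U_{\sigma'}$, where $\sigma'=(w_1,\dots,w_j,w(\varphi))\in\mathcal T$.
\end{itemize}
In both cases $\theta_\sigma$ is injective and its image meets $U_\sigma$ trivially.

\emph{The generating set.}
Put $C=C_\emptyset$, and for $\sigma\in\mathcal T$ put
\[
A_\sigma=C_{J\cup\{s,t\}\cup\Omega\cup\{l_\sigma\}},\qquad
B_\sigma=C_{\{s,t,s',t'\}\cup\Omega\cup\{l_\sigma\}} .
\]
Remove these $2|\mathcal T|+1$ points from $\Sigma$. The only removed points containing $A_\sigma\cap C$ are $A_\sigma$ and $C$. The only ones containing $A_\sigma\cap B_\sigma$ are $A_\sigma$ and $B_\sigma$. So $(A_\sigma,C)$ and $(A_\sigma,B_\sigma)$ are gaps for any subspace containing the rest of $\Sigma$. In both gaps $e_1,\dots,e_4$ lie in $E=A_\sigma$ and $f_1,\dots,f_4$ lie in $F$.

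For each $\sigma$ we now add two points.
\begin{itemize}
\item The point $X$ of Proposition~\ref{prop:twice} for the gap $(A_\sigma,C)$, with spare indices $s,t$ and data $U_\sigma$, $\theta_\sigma$.
\item The point $\widehat Y$ of Proposition~\ref{prop:close} for the gap $(A_\sigma,B_\sigma)$, with spare indices $s',t'$.
\end{itemize}
The resulting set has at most $2^n-1$ points. Let $\cS$ be the subspace it generates.

\emph{The induction.}
We claim that, for every $\sigma\in\mathcal T$, the points $A_\sigma$ and $B_\sigma$ lie in $\cS$ and $U_\sigma$ is marked at $C$. Assume this for all sequences longer than $\sigma$.

For each $\varphi\in\cA$, the space $U_\sigma+\spn{\theta_\sigma(\varphi)}$ is marked at $C$. In case (i) this follows from Lemma~\ref{lem:gap}(a), because the $p_i$ are marked at $C$. In case (ii) it is the induction hypothesis. By Proposition~\ref{prop:twice}(a), the vectors $\varphi_1,\dots,\varphi_4$ are marked at $A_\sigma$. Proposition~\ref{prop:close} now gives $A_\sigma,B_\sigma\in\cS$. Then Proposition~\ref{prop:twice}(b) shows that $U_\sigma$ is marked at $C$. This proves the claim.

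For the empty sequence $U_\sigma=0$, so $C\in\cS$. Hence $\Sigma\subseteq\cS$, and $\cS=\Delta$ by Corollary~\ref{cor:apt}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unitary}]
Put $r=\lfloor n/n_0\rfloor$ and write
\[
V=V_1\perp\dots\perp V_r\perp V_{r+1}\perp V_0 .
\]
Here each of $V_1,\dots,V_r$ is spanned by $n_0$ of the pairs $e_i,f_i$, and $V_{r+1}$ by the remaining pairs. For $i\le r$, let $\cG_i$ be the generating set for $V_i\perp V_0$ given by Proposition~\ref{prop:save}. Its members lie in $V_i$. Let $\cG_{r+1}$ be the apartment of $V_{r+1}$, and let $\cS$ be generated by all sums $G_1+\dots+G_{r+1}$ with $G_i\in\cG_i$.

If all summands but the $i$-th are fixed, the residue of their sum is the dual polar space of $V_i\perp V_0$. So we may replace $\cG_i$ by the apartment of $V_i$ without leaving $\cS$. Doing this for $i=1,\dots,r$ in turn gives $\Sigma\subseteq\cS$, so $\cS=\Delta$. The number of sums is at most $(2^{n_0}-1)^r\,2^{n-rn_0}$.
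\end{proof}

\section{Generating sets over skew fields}\label{sec:skew}

From now on $\DD$ is non-commutative. The points of the Grassmannian $\Gr(V,k)$ are the $k$-spaces of $V$. Its lines, which we call \emph{pencils}, consist of the $k$-spaces between a given $(k-1)$-space and a given $(k+1)$-space containing it. The $2$-spaces inside a proper subspace of $V$ form a subspace of the geometry. So a generating set must span $V$, and the same holds in the polar case. This gives the lower bounds in Theorem~\ref{thm:skew}(a) and (b).

\begin{lemma}[cf.\ \cite{BB,CS97}]\label{lem:coord}
The $k$-spaces spanned by vectors of a given basis generate $\Gr(V,k)$.
\end{lemma}

\begin{proof}
Let $p$ be the last basis vector and $H$ the span of the others. By induction we obtain all $k$-spaces that lie in $H$ or contain $p$. Any other $k$-space $X$ lies in the pencil through $(X\cap H)+\spn p$ and $(X+\spn p)\cap H$.
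\end{proof}

The next lemma concerns a non-embeddable polar space of rank $3$, and we claim no priority for this small case. See Pasini and Van Maldeghem~\cite{PVM} for the other non-embeddable polar spaces.

\begin{lemma}\label{lem:five}
Let $a,b,a',b'$ be independent vectors. If a subspace $\cS$ of $\Gr(V,2)$ contains
\[
\spn{a,a'},\quad\spn{a,b'},\quad\spn{b,a'},\quad\spn{b,b'},\quad\spn{a+a',b+b'},
\]
then it contains $A=\spn{a,b}$ and $A'=\spn{a',b'}$.
\end{lemma}

\begin{proof}
The first four spaces generate all $\spn{x,x'}$ with $0\ne x\in A$ and $0\ne x'\in A'$. For an isomorphism $T\colon A\to A'$, let $L(T)=\{x+T(x):x\in A\}$.

Suppose that $L(T)\in\cS$, and let $x,y$ be a basis of $A$. The pencil through $L(T)$ and $\spn{x,T(x)}$ contains $L(T\circ\tau)$ for every transvection $\tau\colon x\mapsto x$, $y\mapsto y+\alpha x$. Products of transvections include all matrices $\operatorname{diag}(\alpha,\alpha^{-1})$ with $\alpha\ne0$. They therefore include $\operatorname{diag}(c,1)$ for every commutator $c=\alpha\beta\alpha^{-1}\beta^{-1}$. Taking $c\ne1$, we obtain $\spn{a+ca',b+b'}\in\cS$.

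The pencil through this space and $\spn{a+a',b+b'}$ contains $\spn{a,b+b'}$ and $\spn{a',b+b'}$. Together with $\spn{a,b'}$ and $\spn{a',b}$, these give $A$ and $A'$.
\end{proof}

The lemma allows one $2$-space to replace a whole matching of coordinate $2$-spaces. We find large matchings on spheres in a grid. This device goes back to Behrend~\cite{Beh}, and it was used to decompose dense graphs into induced matchings by Alon, Moitra and Sudakov~\cite{AMS}.

\begin{proof}[Proof of Theorem~\ref{thm:skew}(a)]
Put $r=\lceil\sqrt{\log_2N}\rceil$ and $Q=\lceil N^{1/r}\rceil$. Index a basis $(b_u)$ of $V$ by $N$ points $u$ of the grid $\{1,\dots,Q\}^r$. Divide the pairs $\{u,v\}$ of distinct indices into classes according to the values of $u+v$ and $|u-v|^2$. The number of classes is at most
\[
(2Q)^r\cdot rQ^2\le 4^rN\cdot rQ^2=N\cdot2^{O(\sqrt{\log N})}.
\]
The pairs $\{u_1,v_1\},\dots,\{u_j,v_j\}$ of one class are distinct diameters of one sphere. So they are disjoint, and every other pair among their endpoints is strictly shorter. For each class take the $2$-space $\spn{\sum_i b_{u_i},\sum_i b_{v_i}}$, and let $\cS$ be generated by these spaces.

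We show that $\spn{b_u,b_v}\in\cS$, by induction on $|u-v|$. Consider a class with $j\ge2$, as the case $j=1$ is trivial. Put
\[
a=b_{u_1},\qquad b=b_{v_1},\qquad a'=\sum_{i>1}b_{u_i},\qquad b'=\sum_{i>1}b_{v_i}.
\]
By induction, $\cS$ contains the spaces joining $a$ or $b$ to any $b_{u_i}$ or $b_{v_i}$ with $i>1$. So it contains those joining $a$ or $b$ to $a'$ or $b'$. Lemma~\ref{lem:five} gives $\spn{a,b}\in\cS$ and $\spn{a',b'}\in\cS$. Repeating the argument with $\spn{a',b'}$ gives the whole class. Now apply Lemma~\ref{lem:coord}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:skew}(b)]
Write $V=E\oplus F$ with $E=\spn{e_1,\dots,e_n}$ and $F=\spn{f_1,\dots,f_n}$. We first note that a polar space of this type and of rank at least $2$ is generated by two opposite maximal t.i.\ subspaces, such as $E$ and $F$. Indeed, let $z=x+y$ be isotropic, with $x\in E$ and $y\in F$, and put $\delta=h(x,y)$. If $\delta=0$, then $\spn{x,y}$ is t.i.\ and $z$ is generated. Otherwise choose $x'\in E\cap y^\perp$ and $y'\in F\cap x^\perp$ with $h(x',y')=-\delta/4$. The vectors $z/2\pm(x'+y')$ are of the first kind, and they span a t.i.\ $2$-space containing $z$.

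Given a subspace $\cS$ of the polar line-Grassmannian, call an isotropic vector $z$ \emph{full} if $\cS$ contains all t.i.\ $2$-spaces through $z$. These $2$-spaces form the polar space of $z^\perp/\spn z$. So any vector can be made full with $2n-2$ generators, and we have the following rule.
\begin{itemize}
\item[$(*)$] If $z^\perp/\spn z$ has two opposite maximal t.i.\ subspaces spanned by images of full vectors, then $z$ is full.
\end{itemize}

Any two perpendicular vectors among the $e_i,f_i$ lie together in one of $2+2\lceil\log_2n\rceil$ spaces $C_I$. For this, take $E$, $F$, and the sets $I$ obtained by prescribing one binary digit of $i-1$. Apply part (a) inside each of these spaces. With $n\cdot2^{O(\sqrt{\log n})}$ generators, all $e_i$ and $f_i$ become full. Choose $\alpha,\beta\in\DD$ with $\alpha\beta\ne\beta\alpha$. With $5(2n-2)$ further generators, make the following vectors full:
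\[
e_2-f_1,\quad e_1+\dots+e_n,\quad e_1+\alpha e_2,\quad e_1+\bar\alpha e_2,\quad e_1+\beta e_2 .
\]
We show that the subspace $\cS$ so generated is everything.

Call a subspace of $E$ or $F$ \emph{rational} if it is spanned by full vectors. By $(*)$, the annihilator in $E$ of a rational hyperplane of $F$ is rational, and vice versa. Every rational subspace is an intersection of rational hyperplanes. So annihilators of rational subspaces are rational, and hence so are intersections. By von Staudt's constructions,
\[
\DD_0=\{\xi\in\DD: e_1+\xi e_2\text{ is full}\}
\]
is a division subring, and every non-zero vector of $E$ with coordinates in $\DD_0$ is full.

Let $\delta+\bar\delta=0$. The vector $z=e_1+f_2+\delta f_1$ is full by $(*)$, using $\spn{e_2-f_1,e_3,\dots,e_n}$ and $\spn{f_2,\dots,f_n}$. Then $e_1+\delta e_2$ is full by $(*)$, using $E$ and $\spn{z,f_3,\dots,f_n}$. So $\delta\in\DD_0$. For every $\xi\in\DD$ it follows that
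\[
\rho(\xi):=\bar\alpha\xi-\xi\alpha=(\bar\alpha\xi-\bar\xi\alpha)-(\xi-\bar\xi)\alpha\in\DD_0 .
\]
Therefore $\xi(\beta\alpha-\alpha\beta)=\rho(\xi)\beta-\rho(\xi\beta)\in\DD_0$, and so $\DD_0=\DD$. Thus all non-zero vectors of $E$ and $F$ are full. By $(*)$, so is every isotropic $x+y$ with $x\in E$, $y\in F$ and $h(x,y)\ne0$.

Finally, let $L$ be a t.i.\ $2$-space containing no full vector. The sesquilinear form $(x+y,\,x'+y')\mapsto h(x,y')$ on $L$ vanishes on the diagonal. If it took a value $\gamma\ne0$, we would have $\xi\gamma=\gamma\bar\xi$ for all $\xi$, which forces $\DD$ to be commutative. So the projections of $L$ to $E$ and $F$ span a t.i.\ $4$-space. This space has a basis of full vectors, and $L\in\cS$ by Lemma~\ref{lem:coord}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:skew}(c)]
By (a), there is an absolute $c$ such that $g(x)=x\,2^{c\sqrt{\log_2x}}$ bounds the generating ranks of $\Gr(\DD^x,1)$ and $\Gr(\DD^x,2)$. Put $r=\lceil k/2\rceil$. Say that a colouring of a basis with $r$ colours \emph{splits} a $k$-subset if each colour occurs in it twice, except that the last colour occurs once when $k$ is odd. A random colouring splits a given $k$-subset with probability
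\[
\frac{k!}{2^{\lfloor k/2\rfloor}r^k}\ge4^{-k}.
\]
So there are at most $1+4^k\ln\binom Nk$ colourings that together split all $k$-subsets. We discard any that split none.

For one of these colourings, let $V_1,\dots,V_r$ be the spans of the colour classes. Choose a smallest generating set of each $\Gr(V_i,2)$, using $\Gr(V_r,1)$ for the last colour if $k$ is odd. Form all sums with one term from each set. Varying one summand at a time, we see that these sums generate all coordinate $k$-spaces split by the colouring. Since $\log g$ is concave, there are at most $g(N/r)^r$ sums. By Lemma~\ref{lem:coord},
\[
\gr\bigl(\Gr(\DD^N,k)\bigr)\le\bigl(1+4^kk\ln(eN/k)\bigr)\,g(2N/k)^r=(N/k)^{(1+o(1))r}.\qedhere
\]
\end{proof}

\end{document}
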